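\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Coherent regular rings]{An Elementary Proof that Coherent Regular Rings are Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Hamilton and
Marley that coherent regular rings are locally Cohen-Macaulay. In
place of polynomial grade, the Auslander-Buchsbaum formula and
Schenzel's comparison of \v Cech and local cohomology, it uses only
the computation of Tor from a Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

One of the first things one learns about a Noetherian regular ring is
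that it is Cohen-Macaulay. Regularity makes sense without chain
conditions, and Glaz \cite{G2} asked for an extension of the
Cohen-Macaulay property under which this implication persists for
coherent rings. Hamilton and Marley \cite{HM} found one. They defined
{\it strong parameter sequences} by means of Koszul homology and
\v Cech cohomology, declared a ring to be Cohen-Macaulay when all such
sequences are regular, and proved that every coherent regular ring is
locally Cohen-Macaulay \cite[Theorem 4.8]{HM}. We give a simpler proof
of this theorem.

The proof in \cite{HM} rests on three substantial tools: the theory of
polynomial grade \cite[Chapter 5]{No}, the Auslander-Buchsbaum formula
for that grade \cite[Chapter 6]{No}, and Schenzel's theorem that the
\v Cech complex of a weakly proregular sequence computes local
cohomology \cite{Sch}. Ando \cite{An1} has since replaced the derived
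categories in Schenzel's proof by universal $\delta$-functors. A second
route, due to Hummel and Marley \cite{HuM}, passes through coherent
Gorenstein rings, whose theory they build on a non-Noetherian
Auslander-Bridger formula. The recent cohomological criterion of
\cite{An2} does not cover all coherent regular rings, since valuation
domains of dimension two fail to satisfy it.

The argument given here involves no notion of grade or depth, no
polynomial extensions, and no local cohomology, Ext or injective
modules. As in \cite{HM}, one begins by reducing to a quasi-local ring
$R$ in which $x_1,\dots,x_{\ell-1}$ is a regular sequence and the
maximal ideal is weakly associated to the quotient by this sequence.
Our observation is that computing Tor in two ways then embeds
$R/(x_1^m,\dots,x_{\ell}^m)$ in a free module over
$R/(x_1^m,\dots,x_{\ell-1}^m)$. Weak proregularity, applied to the
coordinates of this embedding, gives for each $n$ a relation
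$$(x_1\cdots x_{\ell})^{m-n}\in (x_1^m,\dots,x_{\ell}^m).$$
These relations force the top \v Cech cohomology to vanish, which is
impossible for a parameter sequence.

The separate ingredients have precedents. We bound the length of a
minimal resolution by inspecting its last matrix; this is the classical
argument of Auslander and Buchsbaum (cf.\ \cite{Au}), and it gives the
one easy case of their formula that we need. An embedding obtained from
$\Tor_1(M,R/xR)\cong M$ appears in a change of rings argument in
\cite[Section 3]{HuM}, which follows Auslander and Bridger. The colon
containment in the proof of Lemma \ref{monomial} is the one used by
Greenlees and May \cite{GM} to define proregularity, and the link
between monomial relations and top cohomology is familiar from
Hochster's monomial conjecture \cite{Ho}. To our knowledge they have
not previously been combined to prove this theorem.

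In section two we construct the embedding (Lemma \ref{embedding}). In
section three we recall the definition of a parameter sequence and show
how such embeddings make the top \v Cech cohomology vanish (Lemma
\ref{monomial}). The theorem is deduced in section four (Theorem
\ref{regular}).

Rings are commutative and have an identity. A {\it quasi-local} ring is
a ring, Noetherian or not, with exactly one maximal ideal. For a
sequence $\x=x_1,\dots,x_{\ell}$ we write $(\x)$ for the ideal it
generates, $\x'$ for $x_1,\dots,x_{\ell-1}$, and $\x^m$ for
$x_1^m,\dots,x_{\ell}^m$. The sequence is {\it regular} if $(\x)\neq R$
and each $x_i$ is a non-zero-divisor on $R/(x_1,\dots,x_{i-1})$. The
empty sequence counts as regular and generates the zero ideal.

\section{Free resolutions and regular sequences}

A ring is {\it coherent} when its finitely generated ideals are
finitely presented, and {\it regular} when they have finite projective
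dimension. Both properties pass from $R$ to $R_p$, because localization
is exact and each finitely generated ideal of $R_p$ is extended from
one of $R$.

Let $(R,\m)$ be quasi-local, coherent and regular, and let $I$ be a
finitely generated ideal. By coherence, the kernel of a map between
free modules of finite rank is finitely generated
\cite[Chapter 2]{G1}. Choosing minimal generators at each step, we
obtain a {\it minimal resolution} $F$ of $R/I$: the $F_i$ are free of
finite rank and the differentials are matrices with entries in $\m$.
Since $F_i/\m F_i\cong \Tor_i^R(R/I,R/\m)$ and $R$ is regular, $F_i=0$
for large $i$.

We use two textbook facts, valid over any ring $R$. If
$\y=y_1,\dots,y_d$ is a regular sequence, then so is $\y^m$ for all
$m\ge 1$, and the Koszul complex $K(\y)$ is a free resolution of
$R/(\y)$ \cite[Theorems 16.1 and 16.5(i)]{Mat}. Hence, for any free
resolution $F$ of a module $M$,
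$$H_i(F/(\y)F)\cong \Tor_i^R(M,R/(\y))\cong H_i(M\otimes_R K(\y)).$$
The complex $M\otimes_RK(\y)$ is zero above degree $d$, equals $M$ in
degree $d$, and has zero differential when $(\y)M=0$. Thus, for any
$d\ge 0$,
\begin{align}
H_i(F/(\y)F)&=0 &&\text{if } i>d, \label{above}\\
H_d(F/(\y)F)&\cong M &&\text{if } (\y)M=0. \label{top}
\end{align}

These two formulas yield the embedding:

\begin{lem} \label{embedding} Let $(R,\m)$ be a quasi-local coherent
regular ring and $\y$ a regular sequence of length $d\ge 0$. Suppose
that $\m=\sqrt{(0:_Rz)}$ for some $z\in R/(\y)$. If $m\ge 1$ and $I$ is
a finitely generated ideal containing $(\y^m)$, then $R/I$ embeds in a
free $R/(\y^m)$-module.
\end{lem}

{\it Proof:} Let $F$ be a minimal resolution of $R/I$. Suppose that
$F_e\neq 0$ for some $e>d$, and take the largest such $e$. The entries
of the matrix $F_e\to F_{e-1}$ generate a finitely generated ideal
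$J\subseteq \m$, so $J^kz=0$ for some $k$. The least such $k$ is
positive, as $z\neq 0$. Choose a nonzero $u\in J^{k-1}z$. Since $Ju=0$,
the vector $(u,0,\dots,0)\in F_e/(\y)F_e$ is a nonzero cycle, and it is
not a boundary because $F_{e+1}=0$. This contradicts (\ref{above}).

Hence $F_{d+1}=0$, and (\ref{top}) applied to $\y^m$ gives
$$R/I\cong H_d(F/(\y^m)F)\subseteq F_d/(\y^m)F_d,$$
as required. \qed

\section{Parameter sequences}

Let $\x=x_1,\dots,x_{\ell}$ be a sequence in a ring $R$, with
$\ell\ge 1$. Put $w=x_1\cdots x_{\ell}$ and $w_i=\prod_{j\neq i}x_j$.
The {\it top \v Cech cohomology} of $\x$ is the cokernel of the last
map of the \v Cech complex, that is,
$$H^{\ell}_{\x}(R)=R_w\Big/\sum_{i=1}^{\ell}
\operatorname{im}(R_{w_i}\to R_w).$$
It is generated over $R$ by the classes of the fractions $1/w^n$,
$n\ge 1$.

For $m\ge n$ there is a chain map $K(\x^m)\to K(\x^n)$, given on the
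standard basis in degree one by $e_i\mapsto x_i^{m-n}e_i$ and in the
other degrees by the exterior powers of this map. Following \cite{Sch},
$\x$ is {\it weakly proregular} if for every $n\ge 1$ one can choose
$m\ge n$ so that this chain map induces zero on all homology of
positive degree. Since localization is exact, it preserves weak
proregularity and commutes with the formation of $H^{\ell}_{\x}(R)$.

\begin{df} {\rm (\cite[Definition 3.1]{HM}) A weakly proregular
sequence $\x$ with $(\x)\neq R$ is a {\it parameter sequence} if
$H^{\ell}_{\x}(R)_p\neq 0$ for every prime $p\supseteq (\x)$. It is a
{\it strong parameter sequence} if each initial segment
$x_1,\dots,x_i$, $1\le i\le \ell$, is a parameter sequence.}
\end{df}

The next lemma takes the place of Schenzel's theorem:

\begin{lem} \label{monomial} Let $R$ be a ring and $\x$ a weakly
proregular sequence of length $\ell\ge 1$, and put $\y=\x'$. Suppose
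that $R/(\x^m)$ embeds in a free $R/(\y^m)$-module for every $m\ge 1$.
Then $H^{\ell}_{\x}(R)=0$.
\end{lem}

{\it Proof:} Fix $n\ge 1$ and choose $m\ge n$ as in the definition of
weak proregularity. We claim that every element of $R/(\y^m)$ killed by
$x_{\ell}^m$ is killed by $w^{m-n}$. Indeed, if
$x_{\ell}^mc\in (\y^m)$, then $c$ is the last coordinate of a $1$-cycle
of $K(\x^m)$. Hence $x_{\ell}^{m-n}c$ is the last coordinate of a
$1$-boundary of $K(\x^n)$. These boundaries are spanned by the vectors
$x_i^ne_j-x_j^ne_i$ with $i<j$, so $x_{\ell}^{m-n}c\in (\y^n)$.
Multiplying by $(x_1\cdots x_{\ell-1})^{m-n}$ gives
$w^{m-n}c\in (\y^m)$, as claimed.

Now $R/(\x^m)$ is killed by $x_{\ell}^m$ and lies in a free
$R/(\y^m)$-module. Applying the claim to each coordinate, we see that
it is killed by $w^{m-n}$. Thus $w^{m-n}=\sum_i r_ix_i^m$ for some
$r_i\in R$, and in $R_w$ we have
$$\frac{1}{w^n}=\frac{w^{m-n}}{w^m}=\sum_{i=1}^{\ell}\frac{r_i}{w_i^m}.$$
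So the class of $1/w^n$ in $H^{\ell}_{\x}(R)$ is zero for every $n$.
\qed

\section{The Cohen-Macaulay property}

It remains to put the two lemmas together.

\begin{df} {\rm (\cite[Section 4]{HM}) A ring $R$ is {\it
Cohen-Macaulay} if all of its strong parameter sequences are regular.
It is {\it locally Cohen-Macaulay} if this holds for $R_p$ at every
prime $p$.}
\end{df}

\begin{thm}[Hamilton--Marley] \label{regular} Every coherent regular
ring is Cohen-Macaulay and locally Cohen-Macaulay.
\end{thm}

{\it Proof:} Let $R$ be coherent and regular. Each $R_p$ is coherent
and regular as well, so only the first assertion needs proof. Suppose
it fails, and let $\x=x_1,\dots,x_{\ell}$ be a shortest strong
parameter sequence which is not regular. Then $\y=\x'$ is regular
(possibly empty), and $x_{\ell}z=0$ for some nonzero $z\in R/(\y)$. Let
$p$ be a prime minimal over $(0:_Rz)$, and note that
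$p\supseteq (\x)$.

Over $R_p$ the sequence $\y$ is still regular, $\x$ is still weakly
proregular, and the annihilator of $z/1$ has radical $pR_p$. By Lemma
\ref{embedding}, $R_p/(\x^m)R_p$ embeds in a free
$R_p/(\y^m)R_p$-module for every $m\ge 1$. Lemma \ref{monomial} then
gives $H^{\ell}_{\x}(R)_p\cong H^{\ell}_{\x}(R_p)=0$. As
$p\supseteq (\x)$, this is contrary to the definition of a parameter
sequence. \qed

\end{document}
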